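\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BD}{{\mathbb{D}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nch}{\widetilde{\mathrm{ch}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[Higgs bundles and a moving pole]{Cohomology of the moduli of Higgs bundles \\ via a moving pole}
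\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cataldo, Maulik, Shen, and Zhang proved that the cohomology ring of the moduli space of stable Higgs bundles, with its tautological classes and its perverse filtration, is the same for all degrees coprime to the rank and carries an action of $\mathrm{GSp}(2g)$. Their argument passes through positive characteristic.

We give a short proof over the complex numbers. We allow the Higgs field a simple pole at a moving point and perform $m$ Hecke modifications there. The resulting operators respect the perverse filtration and are polynomial in $m$. The theorem is read off from their constant and linear terms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Higgs bundles and the perverse filtration}
Fix a smooth connected complex projective curve $C$ of genus $g\geq 2$ and a rank $n\geq 1$. For an integer $d$ coprime to $n$, let $M_d=M_{\mathrm{Dol}}(C,d)$ be the moduli space of stable Higgs bundles $(\CE,\ \theta:\CE\to\CE\otimes\Omega_C)$ of rank $n$ and degree $d$. This variety is smooth and connected, and the characteristic polynomial of $\theta$ defines the proper Hitchin map
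\[
h_d: M_d\to B:=\bigoplus_{i=1}^n H^0(C,\Omega_C^{\otimes i}).
\]
All cohomology is taken with complex coefficients. The \emph{perverse filtration} is
\[
P_kH^i(M_d):=\mathrm{Im}\left\{H^i\big(B,{}^{\mathfrak p}\tau_{\leq k+\dim B}\,Rh_{d*}\BC\big)\to H^i(M_d)\right\}.
\]
It is zero for $k\ll0$. Since truncation is a functor, any morphism $Rh_{d'*}\BC\to Rh_{d*}\BC$ in the derived category of $B$ sends $P_kH^*(M_{d'})$ into $P_kH^*(M_d)$.

\subsection{Main result}
The ring $H^*(M_d)$ is generated by tautological classes $c(\gamma,j)$, indexed by $\gamma\in H^*(C)$ and $j\geq0$; see Section \ref{Sec1}. Put $\Lambda=H^1(C,\BZ)$ and $\Lambda_\BC=\Lambda\otimes\BC$. The group $\GSp(\Lambda_\BC)$ consists of the linear automorphisms $A$ of $\Lambda_\BC$ which multiply the intersection form by a scalar $\lambda_A\in\BC^*$. We let $A$ act on $H^0(C)$ by $\lambda_A$ and trivially on $H^2(C)$.

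Our purpose is to give a simpler proof of the following theorem of de Cataldo, Maulik, Shen, and Zhang.

\begin{thm}[{\cite[Theorem 0.1]{dCMSZ}}]\label{main}
Let $d$ and $d'$ be coprime to $n$.
\begin{enumerate}
\item[(a)] The group $\GSp(\Lambda_\BC)$ acts on $H^*(M_d)$ by $\BC$-algebra automorphisms $G_A$ such that
\[
G_A(c(\gamma,j))=c(A\gamma,j),\qquad G_A\big(P_kH^i(M_d)\big)=P_kH^i(M_d)
\]
for all $\gamma,i,j,k$.
\item[(b)] There is a $\GSp(\Lambda_\BC)$-equivariant isomorphism of $\BC$-algebras $\phi_{d,d'}:H^*(M_d)\to H^*(M_{d'})$ such that
\[
\phi_{d,d'}(c(\gamma,j))=c(\gamma,j),\qquad \phi_{d,d'}\big(P_kH^i(M_d)\big)=P_kH^i(M_{d'})
\]
for all $\gamma,i,j,k$.
\end{enumerate}
\end{thm}

The symplectic group acts by monodromy. The difficulty is to change the degree, and to make the scalar matrices act. The latter amounts to showing that the derivation $N$ given by $c(\gamma,j)\mapsto j\,c(\gamma,j)$ is well defined and preserves the perverse filtration.

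One construction solves both problems. We give the Higgs field a simple pole at a variable point $p\in C$, with residue eigenvalues $t,\dots,t,(1-n)t$. For $t\neq0$ stability is automatic, so we may perform $m$ Hecke modifications along the last eigenline. Letting $t$ tend to $0$ and integrating against a class $\xi$ of degree $2$, we obtain a morphism $Rh_{d-m*}\BC\to Rh_{d*}\BC$. Its effect on tautological classes is a polynomial in $m$, so each coefficient of this polynomial respects the perverse filtration. For one choice of $\xi$ the constant coefficient is $n\,\phi_{d',d}$. For another, the linear coefficient is a scalar minus $N$.

Apart from the standard theory of moduli spaces and of constructible sheaves, we quote three results: Markman's generation theorem, the local constancy of the perverse filtration in families of curves, and Borel's density theorem. They play the same roles in \cite{dCMSZ}, and they appear only in Sections \ref{Sec1} and \ref{Sec2}, which rearrange the preliminary reductions of that paper.

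\subsection{Relation to the P=W Conjecture and earlier work}
The proof in \cite{dCMSZ} uses the non-abelian Hodge correspondence in positive characteristic \cite{Groch} and its cohomological form \cite{dCZ}, which it lifts to characteristic zero for infinitely many primes in an arithmetic progression.

Theorem \ref{main} can now also be deduced from the P=W Conjecture, together with Shende's computation of weights \cite{Shende} and Galois conjugation of character varieties. That conjecture was proved by Maulik--Shen \cite{MS} using a support theorem and global Springer theory, by Hausel--Mellit--Minets--Schiffmann \cite{HMMS} using an algebra of Hecke operators and relative hard Lefschetz, and by Maulik--Shen--Yin \cite{MSY} using Fourier--Mukai transforms. Recent preprints of OpenAI \cite{OAI} and Su \cite{Su} treat other structure groups. They combine relative hard Lefschetz, curious hard Lefschetz, and an operator which is compared on the Dolbeault and Betti sides.

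The geometry we use has clear precedents in this literature. Lattice actions at a moving point go back to Yun \cite{Yun}. The deformation to generic residues, the modifications at the pole, and the return to $M_d$ through the locus of zero residue appear in \cite[Sections 7 and 8]{HMMS}; see also \cite{MSY2}. The polynomiality of Hecke operators, and the idea that they detect the grading by Chern degree, are also from \cite{HMMS}. Hecke operators are applied to $\chi$-independence in \cite{DHKSV}. The closest construction to ours is that of \cite{OAI}, with a counterpart in \cite{Su}. There one adds a full flag at a moving pole, applies the squared logarithm of a degree-preserving translation, removes the flag, and integrates over the curve. Nearby cycles show that the resulting operator lowers the perverse filtration by two.

Our operators have the same shape, but use a hyperplane in place of a flag, a modification which changes the degree, and the insertion $\xi$. The new point is that their first two coefficients give Theorem \ref{main} directly. As a result, Sections \ref{Sec3}--\ref{Sec5} need no decomposition, support, or Lefschetz theorem, no commutation relations between Hecke operators, and no form of non-abelian Hodge theory.

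\section{Tautological classes}\label{Sec1}

\subsection{Normalized classes}
Let $\CE$ be a family of vector bundles of rank $n$ and fixed degree on $C$, parameterized by a variety $S$. We omit pullbacks from the factors of $C\times S$ in the notation. There is a unique class $\alpha(\CE)\in H^2(C)\oplus H^2(S)$ such that
\[
c_1(\CE)+n\,\alpha(\CE)\in H^1(C)\otimes H^1(S).
\]
The \emph{normalized Chern character} is $\nch(\CE):=\ch(\CE)\,e^{\alpha(\CE)}$. It commutes with pullback in $S$, and it is unchanged when $\CE$ is tensored with a line bundle from either factor. For a universal bundle $\CU_M$ on $C\times M_d$, set
\[
c(\gamma,j):=\int_C\gamma\cdot\nch_j(\CU_M)\in H^{\deg\gamma+2j-2}(M_d).
\]
Writing $\omega\in H^2(C)$ for the class of a point, we have
\begin{equation}\label{low}
c(\omega,0)=n,\qquad c(1,1)=c(\omega,1)=0.
\end{equation}
Markman's theorem \cite{Markman}, in the normalized form of \cite[Section 0.3]{dCMS}, states that the classes $c(\gamma,j)$ generate the $\BC$-algebra $H^*(M_d)$.

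\subsection{The free algebra}
Let $\BD$ be the free graded-commutative $\BC$-algebra on symbols $\mathsf c(\gamma,j)$, $j\geq0$, which are linear in $\gamma\in H^*(C)$ and have degree $\deg\gamma+2j-2$. Let $N$ be the derivation of $\BD$ with $N\mathsf c(\gamma,j)=j\,\mathsf c(\gamma,j)$. By Markman's theorem the graded homomorphism
\[
\ev_d:\BD\to H^*(M_d),\qquad \mathsf c(\gamma,j)\mapsto c(\gamma,j)
\]
is surjective. We will study the graded subspaces
\[
\BD_k(d):=\ev_d^{-1}\big(P_kH^*(M_d)\big)\subset\BD,\qquad k\in\BZ.
\]
Since $\BD_k(d)=\ker(\ev_d)$ for $k\ll0$, they record the ring structure as well as the filtration.

Tensoring with a line bundle of degree $1$ is an isomorphism $M_d\simeq M_{d+n}$ over $B$ which does not change normalized Chern characters. Hence
\begin{equation}\label{period}
\BD_k(d+n)=\BD_k(d).
\end{equation}

\section{Similitude groups}\label{Sec2}

The group $\GSp(\Lambda_\BC)$ acts on the graded algebra $\BD$ by $A\cdot\mathsf c(\gamma,j)=\mathsf c(A\gamma,j)$, and $\BD$ is a union of finite-dimensional algebraic representations. In this section we dispose of the symplectic subgroup and reduce Theorem \ref{main} to two inclusions.

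\begin{lem}\label{monodromy}
The group $\Sp(\Lambda_\BC)$ preserves each $\BD_k(d)$.
\end{lem}

\begin{proof}
We use \cite[Theorem 1.1.1 and Remark 1.1.3]{dCM}: for a smooth projective family of connected curves $C_s$ over a connected quasi-projective base, the groups $H^*(M_{\mathrm{Dol}}(C_s,d))$ form a local system, and the subspaces $P_k$ form local subsystems. Apply this to the universal pointed curve of genus $g$ with level $3$ structure, whose monodromy group has finite index in $\Sp(\Lambda)$. This family has a section, so the relative moduli space carries a universal bundle, and its normalized Chern character is invariant under parallel transport. A loop acting on $\Lambda$ by $A$ therefore acts on $H^*(M_d)$ by a filtered ring automorphism sending $c(\gamma,j)$ to $c(A\gamma,j)$.

Thus the stabilizer of $\BD_k(d)$ contains a subgroup of finite index in $\Sp(\Lambda)$. The stabilizer is Zariski closed, and such a subgroup is Zariski dense in $\Sp(\Lambda_\BC)$ by Borel's density theorem.
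\end{proof}

\begin{prop}\label{criterion}
Theorem \ref{main} holds provided that, for all $k$ and all $d,d'$ coprime to $n$,
\begin{enumerate}
\item[(i)] $\BD_k(d')\subset\BD_k(d)$, and
\item[(ii)] $N\,\BD_k(d)\subset\BD_k(d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The scalar matrix $\lambda$ multiplies $\mathsf c(\gamma,j)$ by $\lambda^{2-\deg\gamma}$. It therefore acts by $\lambda^{2w-i}$ on the elements of $\BD$ of degree $i$ and $N$-eigenvalue $w$. By (ii), $\BD_k(d)$ is spanned by such elements, so the scalars preserve it. The scalars and $\Sp(\Lambda_\BC)$ generate $\GSp(\Lambda_\BC)$, so by Lemma \ref{monodromy} the whole group preserves $\BD_k(d)$.

By (i) and symmetry, $\BD_k(d)$ does not depend on $d$. Taking $k\ll0$, we see that $\ker(\ev_d)$ is also invariant and independent of $d$. The action on $\BD$ now descends to the operators $G_A$, and the identity of $\BD$ descends to $\phi_{d,d'}$. These maps preserve the degree and the images $P_k$ of the subspaces $\BD_k(d)$, and $\phi_{d,d'}$ is equivariant.
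\end{proof}

\section{Higgs bundles with a moving pole}\label{Sec3}

\subsection{A smooth family}
A \emph{marked Higgs bundle} is a tuple $(p,t,\CE,\theta,\CH)$, where $p\in C$, $t\in\BA^1$, $\CE$ is a vector bundle of rank $n$, $\theta:\CE\to\CE\otimes\Omega_C(p)$, and $\CH\subset\CE|_p$ is a hyperplane preserved by the residue of $\theta$, such that
\begin{equation}\label{residue}
\res_p\theta=t\ \text{ on }\CH,\qquad \res_p\theta=(1-n)t\ \text{ on }\CL:=\CE|_p/\CH.
\end{equation}
We call it stable if $(\CE,\theta)$ is slope stable. Let $\CB\to C$ be the vector bundle with fibers $\bigoplus_{i=1}^nH^0(C,\Omega_C(p)^{\otimes i})$. It contains $C\times B$ as a closed subvariety.

For $d$ coprime to $n$, the stable triples $(p,\CE,\theta)$ of degree $d$ have a quasi-projective moduli space with a universal family, and its Hitchin map to $\CB$ is proper. See \cite{Nitsure} for fixed $p$ and \cite{Yokogawa} for the relative setting. (Alternatively, apply \cite[I, Theorem 1.21]{Simpson} to the family of ruled surfaces compactifying $\Omega_C(p)$; properness then follows as in \cite[II, Theorem 6.11]{Simpson}.) The moduli space $X_d$ of stable marked Higgs bundles of degree $d$ is cut out by (\ref{residue}) in the product of $\BA^1$ with a projective bundle over this space. So the characteristic polynomial and $t$ define a proper map
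\[
f:X_d\to\CB\times\BA^1.
\]

\begin{lem}\label{smooth}
The map $t:X_d\to\BA^1$ is smooth.
\end{lem}

\begin{proof}
This is the usual deformation argument; we check the lifting criterion for $(p,t):X_d\to C\times\BA^1$. Let $O'\to O$ be a surjection of local Artin $\BC$-algebras with one-dimensional kernel. Take a family over $O$ with closed fiber $(p,t,\CE,\theta,\CH)$, and a lift of its point of $C\times\BA^1$ to $O'$. Let $\CF\subset\mathcal End(\CE)$ be the sheaf of endomorphisms preserving $\CH$. The trace pairing identifies $\CF^\vee\otimes\Omega_C$ with the sheaf of sections of $\mathcal End(\CE)\otimes\Omega_C(p)$ whose residue kills $\CH$ and has image in $\CH$.

As $H^2(C,\CF)=0$, the bundle and its hyperplane lift to $O'$. The Higgs field lifts locally on $C$ subject to (\ref{residue}), and the differences of the local lifts define a class $o\in H^1(C,\CF^\vee\otimes\Omega_C)$. By changing the lift of the bundle and hyperplane, we can change $o$ by any element in the image of
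\[
[\theta,-]:H^1(C,\CF)\to H^1(C,\CF^\vee\otimes\Omega_C).
\]
The cokernel is Serre dual to the space of global sections of $\CF$ commuting with $\theta$, which is $\BC\cdot\mathrm{id}$ by stability. It therefore suffices to show that $\tr(o)=0$ in $H^1(C,\Omega_C)$. By (\ref{residue}) the traces of the local lifts have no pole. So $\tr(o)$ is the obstruction to lifting the trace of the Higgs field from $H^0(C,\Omega_C)\otimes O$ to $H^0(C,\Omega_C)\otimes O'$, and it vanishes.
\end{proof}

\subsection{Hecke modifications}\label{hecke}
A marked Higgs bundle with $t\neq0$ is stable, whatever its degree. Indeed, on an invariant subbundle of rank $0<s<n$, the trace of $\theta$ would be a one-form whose only pole has residue $st$ or $(s-n)t$. This contradicts the residue theorem.

Consider a family of marked Higgs bundles over $S$ with $t$ invertible. Let $\Gamma:S\to C\times S$ be the graph of $p$; we use the same letter for its image. The vector bundle
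\[
\CE^{(1)}:=\ker(\CE\to\Gamma_*\CL)
\]
is preserved by $\theta$, because the residue preserves $\CH$. Its degree is one less than that of $\CE$, and the characteristic polynomial is unchanged. Since $\Gamma^*\CO(-\Gamma)=p^*\Omega_C$, the inclusions $\CE(-\Gamma)\subset\CE^{(1)}\subset\CE$ give an exact sequence
\[
0\to\CL\otimes p^*\Omega_C\to\Gamma^*\CE^{(1)}\to\CH\to0.
\]
The residue acts by $(1-n)t$ on the left and by $t$ on the right. The difference $nt$ is invertible, so the sequence splits into eigenbundles. Taking the $t$-eigenbundle as the new hyperplane makes $\CE^{(1)}$ a family of marked Higgs bundles. After $m\geq0$ steps we obtain a family $\CE^{(m)}$ with
\begin{equation}\label{HL}
\CH^{(m)}\simeq\CH,\qquad\CL^{(m)}\simeq\CL\otimes p^*\Omega_C^{\otimes m}.
\end{equation}
Write $X_d^\circ\subset X_d$ for the open set $t\neq0$. Whenever $d$ and $d-m$ are both coprime to $n$, we have constructed a morphism over $\CB\times\BA^1$,
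\[
T_m:X_d^\circ\to X_{d-m}^\circ.
\]

\subsection{A polynomial family of operators}
From now on $\CU$ is a universal bundle on $C\times X_d$, and $\Gamma,\CH,\CL$ refer to the universal family. On $X_d$ we define
\[
z:=c_1(\CL)+\Gamma^*\alpha(\CU),\qquad
\varepsilon_m:=c_{n-1}\big(\CH^\vee\otimes\CL\otimes p^*\Omega_C^{\otimes m}\big),
\]
and on $C\times X_d$ we define
\[
\delta:=c_1(\CO(\Gamma)),\qquad\beta:=\tfrac1n(\omega+p^*\omega).
\]
Let $\rho_m:\BD\to H^*(X_d)$ be the algebra homomorphism with
\begin{equation}\label{rho}
\rho_m(\mathsf c(\gamma,j)):=\int_C\gamma\cdot\Big[e^{m\beta}\Big(\nch(\CU)-e^z\big(1-e^{-m\delta}\big)\Big)\Big]_{2j},
\end{equation}
where $[-]_{2j}$ is the part of cohomological degree $2j$. We will see in Lemma \ref{pullback} that $\rho_m$ describes the tautological classes of $\CU^{(m)}$ over $X_d^\circ$. The formula, however, makes sense on all of $X_d$ and is polynomial in $m$. None of these classes changes when $\CU$ is tensored with a line bundle from $X_d$.

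Let $Q_d\subset X_d$ be the locus where $t=0$ and $\res_p\theta=0$. It is the bundle of hyperplanes of $\CU_M$ over $C\times M_d$, so the projection
\[
\pi:Q_d\to M_d
\]
is smooth and proper of relative dimension $n$. By definition, $\rho_0(R)|_{Q_d}=\pi^*\ev_d(R)$ for $R\in\BD$. For $\xi\in H^2(Q_d)$ we set
\[
\Phi_\xi(R,m):=\pi_*\Big(\xi\cdot\big(\varepsilon_m\,\rho_m(R)\big)\big|_{Q_d}\Big).
\]
This is a polynomial in $m$ with coefficients in $H^*(M_d)$.

\begin{thm}\label{key}
Let $d$ and $d'$ be coprime to $n$, let $\xi\in H^2(Q_d)$, and let $R\in\BD_k(d')$. Then every coefficient of $\Phi_\xi(R,m)$ lies in $P_kH^*(M_d)$.
\end{thm}

\section{Proof of Theorem \ref{key}}\label{Sec4}

Fix $m\geq0$ with $d-m\equiv d'\pmod n$. In this section we drop the subscript $d$, and a prime on a space, map, or class refers to degree $d-m$. Thus $T_m$ maps $X^\circ$ to $X'^\circ$. Our aim is a morphism $Rh'_*\BC\to Rh_*\BC$ which sends $\ev_{d-m}(R)$ to $\Phi_\xi(R,m)$.

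\subsection{Chern characters}

\begin{lem}\label{pullback}
For every $R\in\BD$, we have $T_m^*\big(\varepsilon_0'\,\rho_0'(R)\big)=\varepsilon_m\,\rho_m(R)$ in $H^*(X^\circ)$.
\end{lem}

\begin{proof}
Up to a line bundle from $X^\circ$, the pullback of the universal family on $X'^\circ$ is $\CU^{(m)}$. So $T_m^*\varepsilon_0'=\varepsilon_m$ by (\ref{HL}). Also by (\ref{HL}), the quotient $\CU^{(i)}/\CU^{(i+1)}=\Gamma_*\CL^{(i)}$ has Chern character $e^{c_1(\CL)}e^{-i\delta}(1-e^{-\delta})$. Summing over $0\leq i<m$ gives
\[
\ch(\CU^{(m)})=\ch(\CU)-e^{c_1(\CL)}\big(1-e^{-m\delta}\big).
\]
In particular $c_1(\CU^{(m)})=c_1(\CU)-m\delta$. The K\"unneth decomposition of the diagonal of $C$ shows that $\delta-n\beta\in H^1(C)\otimes H^1(X)$, so $\alpha(\CU^{(m)})=\alpha(\CU)+m\beta$. Finally, the projection formula gives $\delta\cdot\alpha(\CU)=\delta\cdot\Gamma^*\alpha(\CU)$. Hence
\[
\nch(\CU^{(m)})=e^{m\beta}\Big(\nch(\CU)-e^z\big(1-e^{-m\delta}\big)\Big).
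\]
The homomorphisms $T_m^*\rho_0'$ and $\rho_m|_{X^\circ}$ thus agree on the generators of $\BD$.
\end{proof}

\subsection{Specialization}
Let $Y\subset X$ be the fiber $t=0$, and let $f_0:Y\to\CB$ be the restriction of $f$.

\begin{lem}\label{special}
There is a morphism $\tau:Rf'_{0*}\BC\to Rf_{0*}\BC$ on $\CB$ which sends $\big(\varepsilon_0'\,\rho_0'(R)\big)|_{Y'}$ to $\big(\varepsilon_m\,\rho_m(R)\big)|_Y$ for every $R\in\BD$.
\end{lem}

\begin{proof}
Let $\psi$ be the nearby cycle functor for the coordinate $t$ on $\CB\times\BA^1$. It factors through restriction to $t\neq0$, and comes with a natural map $K|_{t=0}\to\psi K$. Recall that $\psi$ commutes with proper pushforward, and that a smooth function has no vanishing cycles with constant coefficients \cite[Expos\'es XIII and XIV]{SGA7}. By Lemma \ref{smooth}, the natural map is therefore an isomorphism for $K=\BC$, $Rf_*\BC$, and $Rf'_*\BC$.

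Over $t\neq0$ we have the pullback $T_m^*:Rf'_*\BC\to Rf_*\BC$, and we put $\tau:=\psi(T_m^*)$. View classes $u'\in H^i(X')$ and $u\in H^i(X)$ as morphisms from $\BC[-i]$ to $Rf'_*\BC$ and $Rf_*\BC$. If $T_m^*\circ u'=u$ over $t\neq0$, then applying $\psi$ gives $\tau\circ u'|_{Y'}=u|_Y$. We conclude by Lemma \ref{pullback}.
\end{proof}

\subsection{End of the proof}
On $Y'$ the residue is a section of the bundle $\CL'^\vee\otimes\CH'$ of rank $n-1$, and its zero set is $Q'$. Up to sign, $\varepsilon_0'$ is the top Chern class of this bundle, so it vanishes on $Y'\setminus Q'$. It therefore lifts to a class with supports,
\[
\sigma\in H^{2n-2}_{Q'}(Y')=\mathrm{Hom}\big(\BC_{Q'},\BC_{Y'}[2n-2]\big).
\]
The composite of $\sigma$ with $\BC_{Y'}\to\BC_{Q'}$ is $\varepsilon_0'$. So on cohomology $\sigma$ sends $u|_{Q'}$ to $\varepsilon_0'u$, for every $u\in H^*(Y')$.

Now compose $\sigma$, $\tau$, and restriction to $Q$:
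\[
Rf'_{0*}\BC_{Q'}\xrightarrow{\ \sigma\ }Rf'_{0*}\BC_{Y'}[2n-2]\xrightarrow{\ \tau\ }Rf_{0*}\BC_Y[2n-2]\longrightarrow Rf_{0*}\BC_Q[2n-2].
\]
The maps $f_0|_Q$ and $f'_0|_{Q'}$ take values in $C\times B\subset\CB$, and their components in $B$ are $h\pi$ and $h'\pi'$. Restricting the composite to $C\times B$ and pushing forward to $B$, we get the second arrow in
\[
Rh'_*\BC\xrightarrow{\pi'^*}R(h'\pi')_*\BC\longrightarrow R(h\pi)_*\BC[2n-2]\xrightarrow{\ \xi\ }R(h\pi)_*\BC[2n]\xrightarrow{\pi_*}Rh_*\BC.
\]
The last arrow is integration along the fibers of $\pi$. By Lemma \ref{special}, the effect on cohomology is
\begin{align*}
\ev_{d-m}(R)&\longmapsto\rho_0'(R)|_{Q'}\longmapsto\big(\varepsilon_0'\,\rho_0'(R)\big)|_{Y'}\\
&\longmapsto\big(\varepsilon_m\,\rho_m(R)\big)|_Y\longmapsto\Phi_\xi(R,m).
\end{align*}
This map respects the perverse filtrations, because it comes from a morphism $Rh'_*\BC\to Rh_*\BC$ on $B$.

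Let $R\in\BD_k(d')$. By (\ref{period}) we have $R\in\BD_k(d-m)$, and so $\Phi_\xi(R,m)\in P_kH^*(M_d)$. This holds for all $m\geq0$ with $m\equiv d-d'\pmod n$. Modulo $P_kH^*(M_d)$, the polynomial $\Phi_\xi(R,m)$ has infinitely many zeros, so all of its coefficients vanish. \qed

\section{Proof of the main theorem}\label{Sec5}

We verify the two conditions of Proposition \ref{criterion} by computing two coefficients. All classes on $X_d$ are now restricted to $Q_d$, where we may take $\CU$ to be the pullback of $\CU_M$.

\subsection{Integration along the fibers}

\begin{lem}\label{integral}
For $\gamma\in H^*(C)$ and $j\geq0$, we have $\pi_*\big(\varepsilon_0\cdot p^*\gamma\cdot z^j/j!\big)=c(\gamma,j)$.
\end{lem}

\begin{proof}
Let $q:Q_d\to C\times M_d$ be the projective bundle, let $y=c_1(\CL)$, and let $x_1,\dots,x_n$ be the Chern roots of $\CU_M$. For any polynomial $F$, the projective bundle formula reads
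\[
q_*F(y)=\sum_{a}\frac{F(x_a)}{\prod_{b\neq a}(x_a-x_b)}.
\]
The exact sequence $0\to\CO\to q^*\CU_M^\vee\otimes\CL\to\CH^\vee\otimes\CL\to0$ gives $\varepsilon_0=\sum_a\prod_{b\neq a}(y-x_b)$. Therefore $q_*(\varepsilon_0e^y)=\sum_ae^{x_a}=\ch(\CU_M)$. Since $z=y+q^*\alpha(\CU_M)$, we get $q_*(\varepsilon_0e^z)=\nch(\CU_M)$. Multiply by $\gamma$ and integrate over $C$.
\end{proof}

In view of (\ref{low}), the lemma gives in particular
\begin{equation}\label{three}
\pi_*(\varepsilon_0\,p^*\omega)=n,\qquad\pi_*(\varepsilon_0\,z)=0,\qquad\pi_*(\varepsilon_0\,z\,p^*\omega)=0.
\end{equation}

\subsection{The constant term}\label{constant}
Let $R\in\BD_k(d')$ and take $\xi=p^*\omega$. By (\ref{three}),
\[
\Phi_\xi(R,0)=\pi_*\big(\varepsilon_0\,p^*\omega\cdot\pi^*\ev_d(R)\big)=n\,\ev_d(R).
\]
This class lies in $P_kH^*(M_d)$ by Theorem \ref{key}. Hence $R\in\BD_k(d)$, which is condition (i).

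\subsection{The linear term}\label{linear}
Let $R\in\BD_k(d)$ and take $\xi=z$. Expand
\[
\varepsilon_m=\varepsilon_0+m\,\dot\varepsilon+O(m^2),\qquad\rho_m=\pi^*\ev_d+m\,\partial+O(m^2).
\]
Since $\rho_m$ is multiplicative, $\partial$ satisfies the Leibniz rule
\[
\partial(R_1R_2)=\partial R_1\cdot\pi^*\ev_d(R_2)+\pi^*\ev_d(R_1)\cdot\partial R_2.
\]
From (\ref{rho}) we have $\partial\mathsf c(\gamma,0)=0$, and for $j\geq1$
\begin{align*}
\partial\mathsf c(\gamma,j)&=\int_C\gamma\cdot\Big(\beta\,\nch_{j-1}(\CU)-\delta\,\frac{z^{j-1}}{(j-1)!}\Big)\\
&=\frac1n\,\pi^*c(\gamma\omega,j-1)+\frac1n\,p^*\omega\cdot\pi^*c(\gamma,j-1)-p^*\gamma\cdot\frac{z^{j-1}}{(j-1)!}.
\end{align*}
Multiply by $\varepsilon_0z$ and apply $\pi_*$. The first two terms contribute zero by (\ref{three}), and the third contributes $-j\,c(\gamma,j)$ by Lemma \ref{integral}. The Leibniz rule and the projection formula extend this from the generators to all of $\BD$:
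\[
\pi_*(\varepsilon_0\,z\,\partial R)=-\ev_d(NR).
\]
No signs intervene, because $\varepsilon_0z$ and $\pi_*$ have even degree. The coefficient of $m$ in $\Phi_z(R,m)$ is therefore
\[
a\,\ev_d(R)-\ev_d(NR),\qquad\text{where }a:=\pi_*(z\,\dot\varepsilon)\in H^0(M_d)=\BC.
\]
It lies in $P_kH^*(M_d)$ by Theorem \ref{key} with $d'=d$, and so does $\ev_d(R)$. Hence $NR\in\BD_k(d)$, which is condition (ii). Theorem \ref{main} follows from Proposition \ref{criterion}. \qed

\end{document}
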